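\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Large-amplitude modulation by compactness and duality]
{Large-amplitude modulation of periodic traveling waves by compactness and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

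\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\'etivier and Zumbrun that large-amplitude
smooth modulations of diffusively stable periodic waves of multi-D reaction diffusion
systems are valid to all orders on bounded time intervals.
The central linear estimate follows from a Liouville theorem for the unmodulated wave and
an integration by parts against one Gaussian wave packet.
No pseudodifferential calculus, Evans function, or symmetrizer is needed.
The estimate is obtained in all Lebesgue spaces, so that nonlinear validity reduces to a
continuation argument in $L^\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Formal asymptotics going back to \cite{W,HK} predict that a slowly modulated periodic wave
follows a first-order equation for its phase. For reaction diffusion systems, this was
justified in \cite{DSSS} in one dimension when the wavenumber varies little, and by
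M\'etivier and Zumbrun \cite{MZ} for {\it large-amplitude, multi-D} modulations.
The latter result rests on a linear estimate uniform in the wavelength. The only earlier
proof of it known to us, that of \cite{MZ}, combines paradifferential calculus, Floquet
conjugation, the periodic Evans function, and Kreiss symmetrizers.
Here we derive the estimate by an elementary compactness and duality argument, and deduce
nonlinear validity. No result of \cite{MZ} is used.

\medskip
{\bf Notation:} The symbols $\nabla$, $\Delta$ act in $x$, and $\D=\D_{t,x}$.
Dot products are bilinear, $\langle a,b\rangle$ is the mean of $a\cdot b$ over
$\TT=\R/2\pi\Z$, and $[d/2]$ is the integer part of $d/2$.
Function spaces are taken in $(t,x)$ unless stated otherwise, and a suffix $[t_1,t_2]$
restricts them to $[t_1,t_2]\times\R^d$. The uniformly local norm $H^j_\ul$ is the supremum
of the $H^j$ norms over unit cubes. Constants implicit in $\lesssim$ are independent of the
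small parameter $\eps$.

\subsection{Periodic waves and diffusive stability}
We study, as $\eps\to0^+$, the system
\begin{equation}\label{rd}
\eps\D_tu+f(u)=\eps^2\Delta u,\qquad x\in\R^d,\quad u\in\R^n,
\end{equation}
with $f$ at least $C^3$. In the {\it fast variables} $(t/\eps,x/\eps)$ it takes the same
form with $\eps=1$.

\begin{ass}\label{ass1}
For $k$ in a neighborhood of a compact set $\cK\subset\R^d\setminus\{0\}$ and
$\theta\in\TT$, there are smooth functions $\omega(k)$ and $p(k,\theta)$, with $p(k,\cdot)$
nonconstant, such that
\begin{equation}\label{prof}
\omega(k)\D_\theta p+f(p)=|k|^2\D_\theta^2p.
\end{equation}
\end{ass}

The Bloch operators of the wave $p(k,(k\cdot x+\omega(k)t)/\eps)$ are the operators on $\TT$
\begin{equation}\label{bloch}
L(k,\zeta)=(k\D_\theta+\zeta)\cdot(k\D_\theta+\zeta)-\omega(k)\D_\theta-G(k,\theta),
\qquad G:=f'(p),\quad \zeta\in\C^d .
\end{equation}

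\begin{ass}\label{ass2}
For each $k\in\cK$:
(i) the only eigenvalue of $L(k,0)$ on the imaginary axis is $0$, and it is algebraically
simple;
(ii) there is $c>0$ such that
$\Re\sigma(L(k,i\nu))\le-c\,{\rm dist}(\nu,\Z k)^2$ for all $\nu\in\R^d$.
\end{ass}

This is Schneider's {\it diffusive stability} condition \cite{S}. It agrees with
\cite[Assumption 1.4]{MZ}, the Floquet number $\xi$ being taken modulo $1$: for
$\nu=\xi k+\eta$, $\eta\perp k$, the operator used there is $L(k,i\nu)-i\omega(k)\xi$.
Assumptions \ref{ass1}--\ref{ass2} are in force throughout.
The kernel of $L(k,0)$ is spanned by $q_0:=\D_\theta p$, and we let $q_0^*$ be the null
function of the adjoint with $\langle q_0^*,q_0\rangle=1$.

\subsection{Expansion to all orders}
Fix $T>0$, $T_0\ge0$, and a solution on $[-T_0,T]\times\R^d$ of the eikonal equation
\begin{equation}\label{eik}
\D_t\psi=\omega(k),\qquad k:=\nabla\psi\in\cK .
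\end{equation}
As in \cite{MZ}, approximate solutions and their residuals are
\begin{equation}\label{ansatz}
\begin{gathered}
u^{\eps,m}=\sum_{j=0}^m\eps^jU_j(t,x,\Psi/\eps),\qquad
\Psi=\psi+\sum_{j=1}^m\eps^j\vp_{j-1},\qquad U_0=p(k,\theta),\\
R^{\eps,m}=\eps\D_tu^{\eps,m}+f(u^{\eps,m})-\eps^2\Delta u^{\eps,m},
\end{gathered}
\end{equation}
with $U_j$ periodic in $\theta$, and $\vp_0:=0$ if $m=0$. The regularity hypothesis,
for integers $m\ge0$ and $s$, is
\begin{equation}\label{H}
s>[d/2],\qquad N:=s+2(m+1),\qquad f\in C^{N+1},\qquad E:=\|\D^2\psi\|_{H^N}<\infty .
\end{equation}
By \eqref{eik}, the last condition is equivalent to $\nabla^2\psi\in H^N$.
Constants may depend on an upper bound for $E$. We use the scaled norms
\[
\|h\|_{\cH^j_\eps}=\eps^{(d+1)/2}\|h(\eps\,\cdot)\|_{H^j},\qquad
\|h\|_{\cU^j_\eps}=\|h(\eps\,\cdot)\|_{H^j_\ul},\qquad
\|h\|_{C^j_\eps}=\|h(\eps\,\cdot)\|_{C^j},
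\]
so that $\|h\|^2_{\cH^j_\eps}=\sum_{|\alpha|\le j}\|(\eps\D)^\alpha h\|_{L^2}^2$.

\begin{theo}\label{main1}
Under \eqref{H}, there are bounded $U_j$, $\vp_{j-1}$, $1\le j\le m$, independent of $\eps$,
such that
\begin{gather}
\|u^{\eps,m}-p(k,\psi/\eps+\vp_0)\|_{L^\infty}\lesssim\eps,\qquad
\|u^{\eps,m}\|_{\cU^{s+1}_\eps}\lesssim1,\label{appbd}\\
\|R^{\eps,m}\|_{\cH^{s+1}_\eps}+\|R^{\eps,m}\|_{\cU^{s+1}_\eps}\lesssim\eps^{m+1}E.
\label{resbd}
\end{gather}
Moreover, $k$ and $\vp_0$ are Lipschitz.
\end{theo}

\subsection{Linear bounds and nonlinear validity}
The main theorem is the following estimate.

\begin{theo}\label{main2}
Assume \eqref{H} with $T_0>0$, and let $g^\eps=f'(u^{\eps,m})$. If $h\in\cH^s_\eps[-T_0,T]$
is zero for $t<0$, then
\begin{equation}\label{lin}
\eps\D_tv+g^\eps v-\eps^2\Delta v=\eps h
\end{equation}
has exactly one solution $v\in L^2$ that is zero for $t<0$, and
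\begin{equation}\label{linbd}
\|v\|_{\cH^{s+1}_\eps}\lesssim\|h\|_{L^2}+\eps\|h\|_{\cH^s_\eps}\lesssim\|h\|_{\cH^s_\eps}.
\end{equation}
The same holds without \eqref{H}, for any $s\ge0$ and any
$g^\eps=G(k,\psi/\eps+\vp_0)+O_{L^\infty}(\eps)$, provided that $k$, $\vp_0$ are Lipschitz
and multiplication by $g^\eps$ is uniformly bounded on $\cH^j_\eps$ for $j\le s$.
\end{theo}

\begin{rem}\label{r:range}
This is \cite[Thm.~1.5]{MZ}, which displays no range of $s$ and is applied with $s>[d/2]$.
Our two provisos for smaller $s$ correspond to the bounds on $\nabla^2\Psi$ and on
commutators that are used in the proof given there. They hold for every $s$ if $f$ is smooth
and $\D^2\psi\in H^\infty$. They also follow from $f\in C^{N+1}$ and $E<\infty$ as soon as
$\min(N,s+3)>(d+1)/2$, for instance for all $s\ge0$ if $m\ge1$ and $d\le4$
(Remark \ref{r:low}). In the remaining cases we keep them as hypotheses.
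\end{rem}

The proof, in Section \ref{s:linear}, is by contradiction and has three steps.
1.~A solution that has grown by a large factor resembles, near its maximum, a bounded ancient
solution of the unmodulated equation. Such a solution is a multiple $\alpha q_0$ of the
translation mode.
2.~The adjoint equation has an approximate solution with leading part $q_0^*$ times a
spreading Gaussian.
3.~Pairing the two expresses $\alpha$ through the initial data and shows that it is zero.

\begin{cor}\label{main3}
Assume \eqref{H} with $m\ge2$. For small $\eps$, \eqref{rd} has a unique bounded solution
$u$ on $[0,T]$ with $u|_{t=0}=u^{\eps,m}|_{t=0}$. The error $v=u-u^{\eps,m}$ satisfies
\begin{equation}\label{nlbd}
\|v\|_{\cH^{s+1}_\eps[\eps,T]}+\|v\|_{C^{s-[d/2]}_\eps[\eps,T]}\lesssim\eps^mE,
\end{equation}
and, on all of $[0,T]$,
\begin{equation}\label{layerbd}
\sum_{2a+|\beta|\le s+1}\|(\eps\D_t)^a(\eps\nabla)^\beta v\|_{L^2}
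+\sum_{2a+|\beta|\le s-[d/2]}\|(\eps\D_t)^a(\eps\nabla)^\beta v\|_{L^\infty}
\lesssim\eps^mE .
\end{equation}
In particular, \eqref{nlbd} holds on $[0,T]$ if \eqref{H} is assumed, and $E$ defined, with
$2s+1$ in place of $s$. Thus, for smooth $f$ and $\D^2\psi\in H^\infty$, the error is
$O(\eps^m)$ in $\cH^j_\eps[0,T]\cap C^j_\eps[0,T]$ for all $j$ and all $m\ge2$.
\end{cor}

\begin{rem}\label{r:compare}
This is \cite[Cor.~1.6]{MZ}, under the same hypotheses, with two differences.

(a) The sup-norm bound is better by a factor $\eps^{1/2}$, since it comes from a linear
$L^\infty$ estimate. That estimate is also what allows $m=2$ in every dimension. The embedding
$\cH^{s+1}_\eps\subset L^\infty$ has norm of order $\eps^{-(d+1)/2}$, rather than the
$\eps^{-1/2}$ used in \cite{MZ}, so a contraction argument based on it needs $m>(d+3)/2$.

(b) In the initial layer $0\le t\le\eps$ a time derivative counts as two space derivatives,
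whereas \cite{MZ} counts it as one, and we do not claim the latter count at finite
regularity. Some such correction is necessary: Appendix \ref{s:example} shows that for
$s>2m+4$ the norm $\|v\|_{\cH^{s+1}_\eps[0,T]}$ can be infinite under \eqref{H}.
\end{rem}

\subsection{Discussion and open problems}
The statements above and the expansion of Section \ref{s:asymptotic} are due to \cite{MZ}.
Our contribution is the proof of the linear estimate. In \cite{MZ} the equation is viewed as
an evolution across the wave fronts. This calls for adapted coordinates, three frequency
regimes, and a special symmetrizer at glancing points. Evolving in time, we meet none of
these: the group velocity only moves the center of a Gaussian.

Each ingredient has a history. A priori bounds by blow-up and a Liouville theorem go back to
Gidas and Spruck \cite{GiS}, and compactness methods in homogenization to Avellaneda and Lin
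\cite{AL}; see \cite{GeS} for parabolic systems. Lemma \ref{liouville} adapts the idea, used
by Kuchment and Pinchover \cite{KP} for periodic elliptic equations, of locating the support
of the Floquet transform of a solution. Pairing with corrected adjoint solutions is Tartar's
method of oscillating test functions \cite{MT}, and Bloch wave packets with correctors are
classical \cite{BLP,APR}. For an exactly periodic wave, the description of the linear flow as
$q_0$ times a convected heat kernel is familiar from \cite{S,DSSS,JZ}. In one dimension,
de Rijk \cite{dR} developed a pure $L^\infty$ stability theory for such waves, which contains
the unmodulated $L^\infty$ case of Proposition \ref{key}. Its extension \cite{AdR} is global
in time and allows large phase shifts, but only small variations of the wavenumber.

Proposition \ref{key} requires no decay of $\nabla k$. If $f$ is smooth and all derivatives
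of $k$ are bounded, then the recursion \eqref{orderj}--\eqref{transport} produces correctors
with bounded derivatives, so that $R^{\eps,m}=O(\eps^{m+1})$ in $L^\infty$.
Section \ref{s:exist} then gives $\|u-u^{\eps,m}\|_{L^\infty}\lesssim\eps^m$ for $m\ge2$.
For smooth modulations this removes the localization hypothesis, as asked in
\cite[\S1.4]{MZ}.

The price of compactness is that our constants are not explicit. We also use simplicity of
the neutral eigenvalue in an essential way, and leave open the case of conservation laws,
where there are several neutral modes.

\section{Asymptotic solutions}\label{s:asymptotic}

We use three standard facts about Sobolev spaces of integer order on $\R^D$ or on a slab in
$\R^D$ (see, e.g., \cite[Ch.~13]{T}). Here $r>D/2$, and $X$ stands for $H$ or $H_\ul$.
\begin{enumerate}
\item[(S1)] Multiplication is bounded from $H_\ul^{r-i}\times X^{r-j}$ to $X^{r-i-j}$ for
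$i,j\ge0$, $i+j\le r$.
\item[(S2)] If $F\in C^j$ and $w$ is bounded in $L^\infty\cap H^j_\ul$, then so is $F(w)$.
\item[(S3)] $\|b(\eps\,\cdot)\|_{H^r_\ul}\lesssim\|b\|_{L^\infty}+\|\D^rb\|_{L^2}$ for
$\eps\le1$, by interpolation on unit cubes.
\end{enumerate}

For $(d+1)/2<r\le N$, let $\cA^r$ be the class of finite sums of terms
$b(t,x)\,q(k(t,x),\theta)$, where $b$ is scalar, $\|b\|_{H^r}\lesssim E$, and $q\in C^r$ is
periodic in $\theta$. This class is stable under products and under multiplication by $C^r$
functions of $(k,\theta)$, and $\D$ maps $\cA^{r+1}$ to $\cA^r$.

By Assumption \ref{ass2}(i), the problem
\begin{equation}\label{cell}
L(k,0)w=q-\langle q_0^*,q\rangle q_0,\qquad\langle q_0^*,w\rangle=0
\end{equation}
is uniquely solvable for $k$ near $\cK$. Since $G\in C^N$, regular dependence of solutions of
ODE on parameters shows that $q_0^*\in C^N$, and that $w,\D_\theta w,\D_\theta^2w$ are $C^r$
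in $(k,\theta)$ if $q$ is.

\begin{proof}[Proof of Theorem \ref{main1}]
With $U=\sum_j\eps^jU_j$, the residual is the value at $\theta=\Psi/\eps$ of
\begin{equation}\label{res}
\D_t\Psi\,\D_\theta U+f(U)-|\nabla\Psi|^2\D_\theta^2U
+\eps\big(\D_tU-2\nabla\Psi\cdot\nabla\D_\theta U-\Delta\Psi\,\D_\theta U\big)-\eps^2\Delta U .
\end{equation}
Its term of order $\eps^0$ vanishes by \eqref{prof} and \eqref{eik}. The term of order
$\eps^j$, $1\le j\le m$, vanishes if
\begin{equation}\label{orderj}
L(k,0)U_j=\D_t\vp_{j-1}\,\D_\theta p-2(k\cdot\nabla\vp_{j-1})\,\D_\theta^2p+F_j .
\end{equation}
Here $F_j$ is a sum of products of $C^{N+1-j}$ functions of $(k,\theta)$ with one or more of
the factors
\[
\D k,\quad \D_\theta^aU_i,\quad \D\D_\theta^aU_i,\quad \D\vp_{i-1},\quad\Delta\vp_{i-1}
\quad(1\le i<j,\ a\le2),\qquad \Delta U_{j-2}\quad(\hbox{if }j\ge2).
\]
Differentiating \eqref{prof} in $k$ and pairing with $q_0^*$ gives
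$2k\langle q_0^*,\D_\theta^2p\rangle=\nabla_k\omega$. Hence the solvability condition for
\eqref{orderj} is the transport equation
\begin{equation}\label{transport}
\D_t\vp_{j-1}-\nabla_k\omega(k)\cdot\nabla\vp_{j-1}=-\langle q_0^*,F_j\rangle .
\end{equation}
We solve it with $\vp_{j-1}|_{t=0}=0$, and then solve \eqref{orderj} with
$\langle q_0^*,U_j\rangle=0$. Setting $N_j=N+2-2j$, we claim
\begin{equation}\label{count}
\|\vp_{j-1}\|_{H^{N_j}}\lesssim E,\qquad \D_\theta^aU_j\in\cA^{N_j-1}\quad(a\le2).
\end{equation}
Indeed, if this holds for smaller indices, then all the listed factors, and so $F_j$, lie in
$\cA^{N_j}$. By (S1)--(S2), the source in \eqref{transport} is $O(E)$ in $H^{N_j}$. The velocity
field is bounded with derivatives in $H^N$, so the usual energy estimate gives the bound on
$\vp_{j-1}$, time derivatives being read off from the equation. The right side of
\eqref{orderj} is then in $\cA^{N_j-1}$, and \eqref{cell} gives the claim for $U_j$.

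Now expand $f(U)$ about $U_0$ to order $m$. Since $N_m=s+4$, what remains of \eqref{res} is
$\eps^{m+1}$ times a polynomial in $\eps$ whose coefficients are sums of elements of
$\cA^{s+1}$, the least regular being $\Delta U_m$. Those coming from the Taylor remainder
carry in addition a factor that is a $C^{N-m}$ function of $(U_0,U)$.

It remains to set $\theta=\Psi/\eps$. By (S3), $k$ and $\D\Psi$ are bounded in
$\cU^{s+1}_\eps$. Thus, on each unit cube in fast variables, $\Psi/\eps$ is bounded in
$H^{s+1}$ after subtraction of a multiple of $2\pi$. By (S2), $q(k,\Psi/\eps)$ is then bounded
in $\cU^{s+1}_\eps$ for every periodic $q\in C^{s+1}$. Each coefficient $b$ is $O(E)$ in
$\cH^{s+1}_\eps$ and, by (S3), in $\cU^{s+1}_\eps$. So (S1)--(S2) give \eqref{resbd} and the
second bound in \eqref{appbd}. The remaining assertions follow from \eqref{H}, \eqref{count},
and Sobolev embedding.
\end{proof}

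\begin{rem}\label{r:low}
Let $r=\min(N,s+3)$. The induction \eqref{count} involves no Sobolev index below $r$.
Hence $r>(d+1)/2$ suffices, in place of $s>[d/2]$, to construct $u^{\eps,m}$, to bound it in
$\cU^r_\eps$, and to obtain the Lipschitz bounds and the first bound in \eqref{appbd}.
\end{rem}

\section{Linear estimates}\label{s:linear}

In this section we work in fast variables. We call an operator $P=\D_t-\Delta+g(t,x)$ on a
time slab {\it $\delta$-modulated} if there are Lipschitz functions $k(t,x)\in\cK$ and
$\Theta(t,x)\in\R$ such that
\begin{equation}\label{modulated}
|g-G(k,\Theta)|+|\D_t\Theta-\omega(k)|+|\nabla\Theta-k|+|\D k|\le\delta\quad\hbox{a.e.}
\end{equation}
Duhamel's formula for the heat equation defines the propagator $S(t,t')$, $t\ge t'$, of $P$
on every $L^r(\R^d)$, and gives the crude bound
\begin{equation}\label{crude}
\|S(t,t')\|_{L^r\to L^r}\le e^{\|g\|_{L^\infty}(t-t')} .
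\end{equation}
Everything will follow from the next improvement.

\begin{prop}\label{key}
There is $C$ such that, for every $\delta>0$ and every $\delta$-modulated operator,
\begin{equation}\label{keybd}
\|S(t,t')\|_{L^r\to L^r}\le Ce^{C\delta(t-t')},\qquad 1\le r\le\infty .
\end{equation}
\end{prop}

The proof uses only Assumption \ref{ass2} and the fact that $G,\omega,q_0,q_0^*$ are real and
$C^2$. These properties are {\it invariant under passage to the adjoint}. Indeed, reversing
time turns $P^*=-\D_t-\Delta+g^T$ into a $\delta$-modulated operator for the pair
$(G^T,-\omega)$. The Bloch operators $\tilde L$ of this pair satisfy
$\tilde L(k,i\nu)=L(k,i\nu)^*$, hence also Assumption \ref{ass2}, with $q_0$ and $q_0^*$
exchanged.

We will twice use Green's identity: if $v$ is a bounded solution of $Pv=0$, and $W$, $\D_tW$,
$\nabla W$, $\nabla^2W$ are integrable on $[t_1,t_2]\times\R^d$, then
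\begin{equation}\label{green}
\int v\cdot W\,dx\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int v\cdot P^*W\,dx\,dt .
\end{equation}

\subsection{Bounded ancient solutions}

\begin{lem}[Liouville property]\label{liouville}
Fix $k\in\cK$, $\theta_0\in\R$, and let $\Theta=\theta_0+k\cdot x+\omega(k)t$. Every bounded
solution of $\D_tv-\Delta v+G(k,\Theta)v=0$ on $(-\infty,0]\times\R^d$ is a constant multiple
of $q_0(k,\Theta)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d\setminus\Z k;\C^n)$. For $\zeta$ in a small compact complex
neighborhood of $i\,{\rm supp}\,\chi$, the operators $\tilde L(k,\zeta)$ form an analytic,
uniformly sectorial family on $C(\TT)$, with domain $C^2(\TT)$. By Assumption \ref{ass2}(ii),
their spectra lie in a half-plane $\Re\lambda\le-2\mu<0$. Hence $e^{\tau\tilde L(k,\zeta)}$ is
$O(e^{-\mu\tau})$ on $C(\TT)$ and on $C^2(\TT)$ \cite[Ch.~1]{He}. By Cauchy's inequalities,
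so are its $\zeta$-derivatives on $i\,{\rm supp}\,\chi$. For $t\le t_0\le0$ set
\[
W(t,x)=\int e^{i\nu\cdot x}\big[e^{(t_0-t)\tilde L(k,i\nu)}\chi(\nu)\big](\Theta(t,x))\,d\nu,
\]
regarding $\chi(\nu)$ as a constant function on $\TT$. Then $P^*W=0$. Integration by parts in
$\nu$ bounds $W$, $\D_tW$, $\nabla W$, $\nabla^2W$ by $Ce^{-\mu(t_0-t)}(1+|x|)^{-d-1}$. Applying
\eqref{green} on $[t,t_0]$ and letting $t\to-\infty$, we find
\[
\int v(t_0,x)\cdot\Big(\int e^{i\nu\cdot x}\chi(\nu)\,d\nu\Big)dx=0 .
\]
Thus the Fourier transform of $v(t_0)$ is supported in $\Z k$.

The part of this transform at a point $jk$ corresponds to $e^{ijk\cdot x}$ times a polynomial.
That function is the convolution of $v(t_0)$ with a Schwartz function, so the polynomial is
bounded, hence constant. The transform is therefore a sum of Dirac masses on $\Z k$, and
$v(t_0)$ is a $2\pi$-periodic function of $k\cdot x$.

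We may now write $v=V(t,\Theta)$, where $V$ is bounded and $\D_tV=L(k,0)V$ on $\TT$. The number
$\alpha=\langle q_0^*,V(t)\rangle$ is independent of $t$, and by Assumption \ref{ass2} the
semigroup decays exponentially on the kernel of $\langle q_0^*,\cdot\rangle$. Letting
$\tau\to\infty$ in $V(t)-\alpha q_0=e^{\tau L(k,0)}(V(t-\tau)-\alpha q_0)$ gives $V=\alpha q_0$.
\end{proof}

\subsection{A Gaussian wave packet}
For $k$ near $\cK$ and $\zeta$ small, $L(k,\zeta)$ has a simple eigenvalue $\lambda(k,\zeta)$
near $0$. Applying its spectral projection to $q_0$ gives an eigenfunction
$q(k,\cdot,\zeta)\in C^2(\TT)$. Both are analytic in $\zeta$, $C^2$ in $k$, and real for real
$\zeta$ \cite[Ch.~VII]{K}. Denote their second-order Taylor polynomials in $\zeta$ by
\[
\Lambda(k,\zeta)=a(k)\cdot\zeta+\zeta\cdot B(k)\zeta,\qquad
Q(k,\theta,\zeta)=\sum_{|\beta|\le2}q_\beta(k,\theta)\zeta^\beta .
\]
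Since $\Re\lambda(k,i\nu)=-\nu\cdot B(k)\nu+O(|\nu|^3)$, Assumption \ref{ass2}(ii) makes the
real symmetric matrix $B$ uniformly positive definite near $\cK$. Since $(\lambda-L)q=0$,
\begin{equation}\label{cubic}
\hbox{the polynomial $\zeta\mapsto(\Lambda(k,\zeta)-L(k,\zeta))Q$
has only terms of degrees $3$ and $4$.}
\end{equation}
Let $\gamma_\ell(x)=(4\pi\ell^2)^{-d/2}e^{-|x|^2/4\ell^2}$.

\begin{lem}[Wave packet]\label{packet}
Let $P$ be $\delta$-modulated on $[0,t_*]$, with $\delta$ small, and let $\ell\ge1$. There is
a function $W$, admissible in \eqref{green}, such that
\[
\big\|(W-\gamma_\ell\,q_0(k,\Theta))|_{t=0}\big\|_{L^1}\le C(\ell^{-1}+\delta),\qquad
\|W(t)\|_{L^1}\le C,\qquad
\int_0^{t_*}\|PW\|_{L^1}dt\le C(\ell^{-1}+\delta t_*).
\]
Here the norms are taken in $x$, and $C$ is independent of $P$, $\delta$, $\ell$, $t_*$.
\end{lem}

\begin{proof}
Convolve $k$ and $\Theta$ in $x$ with a fixed even mollifier. This changes each by $O(\delta)$
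and preserves \eqref{modulated} up to a constant factor. So we may assume in addition that
$|\nabla^2k|+|\nabla^2\Theta|\le C\delta$, with $k$ now taking values near $\cK$.
For a $C^2$ periodic profile $w(k,\theta)$ and a scalar function $\phi(t,x)$, the chain rule
then gives
\begin{equation}\label{chain}
P\big(w(k,\Theta)\phi\big)=w\,\D_t\phi
-\big\{(L(k,0)w)\,\phi+2\,\D_\theta w\;k\cdot\nabla\phi+w\,\Delta\phi\big\}
+O(\delta)(|\phi|+|\nabla\phi|).
\end{equation}
The expression in braces is $L(k,\zeta)w$ with each $\zeta^\beta$ replaced by
$\nabla^\beta\phi$.

Define a ray $y(t)$, the wavenumber $\kappa(t)$ along it, and a scalar function $\Gamma$ by
\[
\dot y=-a(k(t,y)),\quad y(0)=0;\qquad \kappa(t)=k(t,y(t));\qquad
\D_t\Gamma=\Lambda(\kappa(t),\nabla)\Gamma,\quad\Gamma(0)=\gamma_\ell .
\]
The coefficients of the last equation depend only on $t$. Hence $\Gamma(t)$ is the Gaussian
density with mean $y(t)$ and covariance $2\ell^2{\rm Id}+2\int_0^tB(\kappa)$, which is
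comparable to $(\ell^2+t){\rm Id}$. In particular,
\begin{equation}\label{gauss}
\big\||x-y(t)|^i\,\nabla^j\Gamma(t)\big\|_{L^1}\le C_{ij}(\ell^2+t)^{(i-j)/2}.
\end{equation}
We set
\[
W=\sum_{|\beta|\le2}q_\beta(k,\Theta)\,\nabla^\beta\Gamma .
\]
The first two bounds follow at once from \eqref{gauss}. By \eqref{chain}, up to an error
$O(\delta)\sum_{j\le3}|\nabla^j\Gamma|$, the function $PW$ is obtained by replacing
$\zeta^\beta$ with $\nabla^\beta\Gamma$ in the polynomial
\[
\big(\Lambda(k,\zeta)-L(k,\zeta)\big)Q+\big(\Lambda(\kappa,\zeta)-\Lambda(k,\zeta)\big)Q .
\]
The first summand is described by \eqref{cubic}. The second has {\it no constant term}, and
its coefficients are $O(|k-\kappa|)=O(\delta|x-y(t)|)$. Therefore
\[
|PW|\le C\Big(|\nabla^3\Gamma|+|\nabla^4\Gamma|
+\delta\,|x-y(t)|\sum_{j=1}^4|\nabla^j\Gamma|+\delta\sum_{j=0}^3|\nabla^j\Gamma|\Big).
\]
By \eqref{gauss}, $\|PW(t)\|_{L^1}\le C\big((\ell^2+t)^{-3/2}+\delta\big)$, which integrates to
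the third bound.
\end{proof}

\subsection{Proof of the main estimates}

\begin{proof}[Proof of Proposition \ref{key}]
We claim that there is an integer $M$ such that, for all $\delta$-modulated operators,
\begin{equation}\label{claim}
\|S(t,t')\|_{L^\infty\to L^\infty}\le M\quad\hbox{whenever}\quad
\delta\le1/M,\quad \delta(t-t')\le1/M .
\end{equation}
Iterating \eqref{claim} gives \eqref{keybd} for $r=\infty$ and $\delta\le1/M$, while for
$\delta>1/M$ the bound \eqref{crude} suffices. The same result for the adjoint gives the case
$r=1$ by duality, and the Riesz--Thorin theorem gives the rest.

\medskip
({\it Compactness.}) Suppose that \eqref{claim} fails for every $M$. Then there are
$\delta_j$-modulated operators $P_j$ and solutions of $P_jv_j=0$ on intervals of length
$o(1/\delta_j)$, with $\delta_j\to0$, $\sup|v_j|=1$, and initial values tending to $0$ in
$L^\infty$. Move to the origin a point where $|v_j|\ge1/2$, and discard later times. Then $v_j$
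is defined on $[-t_j,0]\times\R^d$, and
\[
|v_j|\le1,\qquad|v_j(0,0)|\ge1/2,\qquad\|v_j(-t_j)\|_{L^\infty}\to0,\qquad\delta_jt_j\to0 .
\]
By \eqref{crude}, $t_j\to\infty$. Along a subsequence, $k_j(0,0)\to k\in\cK$ and
$\Theta_j(0,0)\to\theta_0$ modulo $2\pi$. By \eqref{modulated}, $k_j\to k$ and
$\Theta_j\to\Theta=\theta_0+k\cdot x+\omega(k)t$ modulo $2\pi$, locally uniformly. The functions
$v_j$ and $(\D_t-\Delta)v_j$ are uniformly bounded, so the $v_j$ are uniformly H\"older
continuous on $[1-t_j,0]\times\R^d$. A further subsequence thus converges locally uniformly on
$(-\infty,0]\times\R^d$ to a bounded solution of the equation in Lemma \ref{liouville}.
The limit is $\alpha q_0(k,\Theta)$, and $\alpha\ne0$ because $|v_j(0,0)|\ge1/2$.

\medskip
({\it Duality.}) Fix $\ell\ge1$. Apply Lemma \ref{packet} to $P_j^*$, backward in time from
$t=0$, and insert the resulting packet in \eqref{green} on $[-t_j,0]$. As $|v_j|\le1$, we get
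\[
\Big|\int\gamma_\ell\;q_0^*(k_j,\Theta_j)\cdot v_j\,\big|_{t=0}\,dx\Big|
\le C\big(\|v_j(-t_j)\|_{L^\infty}+\ell^{-1}+\delta_j+\delta_jt_j\big).
\]
Letting $j\to\infty$, we find by dominated convergence
\[
|\alpha|\,\Big|\int\gamma_\ell(x)\,(q_0^*\cdot q_0)(k,\theta_0+k\cdot x)\,dx\Big|\le C/\ell .
\]
Since $k\ne0$, the integral tends to the mean $\langle q_0^*,q_0\rangle=1$ as $\ell\to\infty$.
Hence $\alpha=0$, a contradiction.
\end{proof}

Derivatives are recovered from the smoothing of the heat equation. For $X=H$ or $H_\ul$ and
$t_1<t_2<t_3$,
\begin{equation}\label{heat}
\|w\|_{X^{j+1}[t_2,t_3]}\le C\big(\|w\|_{X^j[t_1,t_3]}+\|(\D_t-\Delta)w\|_{X^j[t_1,t_3]}\big),
\end{equation}
where $C$ depends only on $d$, $j$, and $t_2-t_1$. For $j=0$ this is the local energy estimate,
obtained by multiplying by $\chi^2w$ and $\chi^2\D_tw$ for cutoffs $\chi$, and then summing or
taking the supremum over unit cubes. The general case follows by differentiation.

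\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} and (S1)--(S2), under \eqref{H} the coefficient $f'(u^{\eps,m})$ meets the
conditions in the last sentence of the theorem. So we assume only these.
In fast variables, \eqref{lin} reads $Pv=\eps h$, where $P$ is $C\eps$-modulated with wavenumber
$k(\eps t,\eps x)$ and phase
\begin{equation}\label{phase}
\Theta(t,x)=\eps^{-1}\psi(\eps t,\eps x)+\vp_0(\eps t,\eps x).
\end{equation}
By Proposition \ref{key}, $S(t,t')$ is uniformly bounded on $L^2$ for $0\le t'\le t\le T/\eps$.
The unique solution $v(t)=\eps\int_0^tS(t,t')h(t')\,dt'$ therefore satisfies
$\|v\|_{L^2}\lesssim\|h\|_{L^2}$. Since $v$ and $h$ vanish for $t<0$, \eqref{heat} with
$t_1=-T_0$, $t_2=-T_0/2$, $t_3=T/\eps$ gives
\[
\|v\|_{H^{j+1}}\lesssim\|v\|_{H^j}+\|g^\eps v\|_{H^j}+\eps\|h\|_{H^j}
\lesssim\|v\|_{H^j}+\eps\|h\|_{H^j},\qquad0\le j\le s .
\]
Induction on $j$ and a return to the original variables yield \eqref{linbd}.
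\end{proof}

\section{Nonlinear convergence}\label{s:nonlin}

We prove Corollary \ref{main3}, again in fast variables. Write $\bar u=u^{\eps,m}$ and
$R=R^{\eps,m}$. Let $\|\cdot\|_{X^j}$ denote either $\eps^{(d+1)/2}\|\cdot\|_{H^j}$ or
$\|\cdot\|_{H^j_\ul}$, so that \eqref{resbd} reads $\|R\|_{X^{s+1}}\lesssim\eps^{m+1}E$ in both
cases.

\subsection{Existence}\label{s:exist}
The datum $\bar u(0)$ is bounded and uniformly continuous. So there is a unique local bounded
solution $u$, which is continuous in time with values in $L^\infty$ and continues as long as it
stays bounded. The error $v=u-\bar u$ solves
\begin{equation}\label{veq}
\D_tv-\Delta v+gv=-R,\qquad v(0)=0,\qquad g=\int_0^1f'(\bar u+\tau v)\,d\tau .
\end{equation}
On any interval $[0,t_*]\subset[0,T/\eps]$ where $|v|\le\eps$, the operator in \eqref{veq} is
$C\eps$-modulated with phase \eqref{phase}, by \eqref{appbd}. There, Proposition \ref{key} gives
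\begin{equation}\label{duh}
\|v(t)\|_{L^r(\R^d)}\lesssim\int_0^t\|R(t')\|_{L^r(\R^d)}\,dt',\qquad r=2,\infty .
\end{equation}
For $r=\infty$ this yields $|v|\le C\eps^mE$, which is less than $\eps/2$ for small $\eps$
because $m\ge2$. By continuity, $u$ exists and \eqref{duh} holds on all of $[0,T/\eps]$.
Consequently
\begin{equation}\label{zero}
\|v\|_{X^0[0,T/\eps]}\lesssim\eps^mE .
\end{equation}
What remains is parabolic regularity on time intervals of unit length.

\subsection{Derivative bounds}\label{s:deriv}
({\it Times $t\ge1$.}) Apply \eqref{heat} and (S2) repeatedly to $(\D_t-\Delta)u=-f(u)$, on
shrinking intervals. As $u$ is bounded, this bounds $u$, and so $g$, in
$H^{s+1}_\ul[1/2,T/\eps]$. By (S1), multiplication by $g$ is uniformly bounded there on $X^j$
for $j\le s+1$. Starting from \eqref{zero}, repeated application of \eqref{heat} to \eqref{veq}
now gives
\[
\|v\|_{X^{s+2}[1,T/\eps]}\lesssim\eps^mE .
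\]
Since $H^{s+2}_\ul\subset C^{s-[d/2]}$ in dimension $d+1$, this proves \eqref{nlbd}.

\medskip
({\it Times $0\le t\le1$.}) Let $X^j_x$ denote the same two norms taken in $x$ alone. By the
trace theorem, for $a\le s$, $\D_t^a\bar u(t)$ is bounded in $H^{s-a}_\ul(\R^d)$ and
$\|\D_t^aR(t)\|_{X_x^{s-a}}\lesssim\eps^{m+1}E$. The gradient of the heat kernel has $L^1$ norm
$O(t^{-1/2})$, so
\begin{equation}\label{heat2}
\sup_{t\le1}\|w(t)\|_{X_x^{j+1}}\lesssim\|w(0)\|_{X_x^{j+1}}
+\sup_{t\le1}\|(\D_t-\Delta)w(t)\|_{X_x^j}.
\end{equation}
We repeat the previous argument with \eqref{heat2} in place of \eqref{heat}, using $s>d/2$.
It first bounds $u(t)$ and $g(t)$ in $H^s_\ul(\R^d)$. Then, starting from \eqref{duh}, it gives
the case $a=0$ of
\begin{equation}\label{slice}
\sup_{t\le1}\|\D_t^av(t)\|_{X_x^{s+1-2a}}\lesssim\eps^{m+1}E,\qquad2a\le s+1 .
\end{equation}
Suppose that \eqref{slice} holds up to order $a$, where $2a+2\le s+1$. By the chain rule,
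$\D_t^b\nabla^\beta g$ is a sum of bounded functions times products of derivatives of $\bar u$
and $v$. By (S1), it is bounded in $L^2_\ul(\R^d)$ for $b\le a$ and $2b+|\beta|\le s$.
Using (S1) again, $\D_t^a(gv)$ is $O(\eps^{m+1}E)$ in $X_x^{s-2a}$. The identity
$\D_t^{a+1}v=\Delta\D_t^av-\D_t^a(gv)-\D_t^aR$ then gives \eqref{slice} at order $a+1$.

Finally, \eqref{slice}, the embedding $H_\ul^{[d/2]+1}(\R^d)\subset L^\infty$, and \eqref{nlbd}
imply \eqref{layerbd}. With $2s+1$ in place of $s$, \eqref{layerbd} contains every derivative
occurring in \eqref{nlbd}. This proves Corollary \ref{main3}. \qed

\appendix
\section{Time derivatives in the initial layer}\label{s:example}

The following example justifies Remark \ref{r:compare}(b) and is not used elsewhere.
Take $d=1$ and the real Ginzburg--Landau nonlinearity $f(u)=(|u|^2-1)u$ on $\R^2=\C$, with
\[
p=\sqrt{1-k^2}\,e^{i\theta},\qquad\omega=0,\qquad\cK=[1/4,1/2].
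\]
The eigenvalues of $L(k,i\nu)$ are
\[
-\mu^2-(1-k^2)\pm\sqrt{(1-k^2)^2+4k^2\mu^2}\le-\mu^2/3,\qquad\mu\in\nu+\Z k,
\]
so Assumption \ref{ass2} holds. Any $\psi=\psi(x)$ with $\psi'\in\cK$ solves \eqref{eik}.
For $s>2m+4$ we may choose it so that $\psi''\in H^{s+2m+2}$ but $\psi\notin H^{2s}_\loc$.
By rotation invariance, the profiles of Section \ref{s:asymptotic} have the form
$U_j=z_j(t,x)e^{i\theta}$. The $z_j$ are real, because $q_0^*$ is a real multiple of
$ie^{i\theta}$. Thus $u|_{t=0}=\varrho(x)e^{i\psi/\eps}$, with $\varrho>0$ for small $\eps$,
and so $u|_{t=0}\notin H^{2s}_\loc$.

Suppose that $u-u^{\eps,m}\in\cH^{s+1}_\eps[0,T]$. Then $u\in H^{s+1}_\loc$ up to $t=0$.
The traces $u_a=(\eps\D_t)^au|_{t=0}$ lie in $L^2_\loc$ for $a\le s$, and are continuous for
$a<s$. By \eqref{rd},
\[
\eps^2u_a''=u_{a+1}+\hbox{a real polynomial map of $(u_0,\dots,u_a)$},\qquad a<s .
\]
Hence $u_0,\dots,u_{s-1}\in H^2_\loc$, then $u_0,\dots,u_{s-2}\in H^4_\loc$, and finally
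$u_0\in H^{2s}_\loc$, a contradiction.

\end{document}
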